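\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\hc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}

\title[Resolvent kernels without contour deformation]{Analytic Continuation of Resolvent Kernels on Symmetric Spaces without Contour Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Strohmaier's theorem that the resolvent kernel of the Laplacian on a symmetric space $X=G/K$ of noncompact type continues holomorphically across the spectrum, with quadratic branching in odd rank and logarithmic branching in even rank. Subtracting one term from the spectral integral expresses the resolvent through two single-valued functions and an explicit square root or logarithm. This one identity gives the continuation to all sheets at once and for both parities of the rank. It also gives the stronger statements for rank one and for groups with a single conjugacy class of Cartan subalgebras.
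\end{abstract}

\maketitle

\section{Introduction}

The resolvent of the Laplacian $\Delta$ on a complete Riemannian manifold cannot be continued into the spectrum as a family of bounded operators on $L^2$. Its matrix elements between compactly supported functions often can. The model is $\rz^n$, where they extend to the Riemann surface of the square root for odd $n$, and to that of the logarithm for even $n$.

Meromorphic continuations are known for many other geometries, among them asymptotically hyperbolic manifolds \cite{MM} and symmetric spaces of rank one \cite{MW,HP}. For symmetric spaces of noncompact type and arbitrary rank, Mazzeo and Vasy \cite{MV} constructed a meromorphic continuation by complex scaling. Strohmaier \cite{Str} proved that there is a holomorphic continuation to the Euclidean surface for $n=\mathrm{rk}(X)$, with a half line removed from each unphysical sheet. An independent proof of holomorphic continuation is in \cite[Section 7]{MV}. Continuation across the removed half lines has since been studied in rank two, see \cite{HPP1,HPP2}.

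The proof in \cite{Str} writes the resolvent as an integral of an analytic spectral density and then moves the contour of integration. Odd rank requires one family of contours and a residue computation. Even rank requires a second family in a logarithmic coordinate, a comparison of different contours, and a functional equation to reach the remaining sheets. The later account in \cite[Section 2]{HPP1} also moves contours.

We will show that all of this can be replaced by a subtraction. With $|\rho|^2$ the bottom of the spectrum, we obtain
\begin{equation}\label{main}
 \langle f,(\Delta-|\rho|^2-w)^{-1}g\rangle=h(w)+\phi(w)\,\ell(w),
\end{equation}
where $h$ and $\phi$ are holomorphic and single-valued on a slit plane containing $[0,\infty)$, and
\begin{equation}\label{ell}
 \ell(w)=\begin{cases}
 \pi\bigl((-w)^{-1/2}-1\bigr)&\text{if $\mathrm{rk}(X)$ is odd},\\
 -\log(-w)&\text{if $\mathrm{rk}(X)$ is even}.
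 \end{cases}
\end{equation}
All the branching is carried by $\ell$, and the three theorems of \cite{Str} follow by substituting $w=z^2$ or $w=e^{2z}$.

Like \cite{Str}, we start from the Plancherel theorem and the product formula for the $\hc$-function. We need neither the Paley--Wiener theorem nor growth estimates for the $\hc$-function; that the decay they provide is inessential was remarked in \cite[Section 5]{Str}. The passage to polar coordinates in Proposition \ref{density} is Strohmaier's idea, and we prove in full the version we use. Subtracting the value of the density from a Cauchy integral is a classical device from the theory of singular integral equations, see \cite[Chapters 2 and 4]{Mus}. Our contribution is the observation that one such subtraction, made globally on the spectrum, yields the whole theorem.

\section{Notation and Background material}

\subsection{Symmetric spaces of noncompact type}
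Let $G$ be a connected noncompact real semisimple Lie group with finite center and Iwasawa decomposition $G=NAK$. We equip $X=G/K$ with any invariant Riemannian metric. The Lie algebra of $A$ is $\liea$, and $n=\dim\liea$ is the rank of $X$. The metric induces a scalar product $(\cdot,\cdot)$ and a norm $|\cdot|$ on $\liea^*$. The scalar product is extended bilinearly to $\liea^*_\cz$.

We write $m_\alpha$ for the multiplicity of a restricted root $\alpha$, with $m_{2\alpha}=0$ if $2\alpha$ is not a root. Let $\rho$ be half the sum of the positive roots with multiplicities, and let $\Sigma_0^+$ be the set of positive roots $\alpha$ for which $\alpha/2$ is not a root. Put $\lambda_\alpha=(\lambda,\alpha)/(\alpha,\alpha)$. On each irreducible factor of $X$ the metric is a multiple of the Killing metric, and each root belongs to one factor. So $\lambda_\alpha$ does not depend on the metric.

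Finally, let $M$ be the centralizer of $A$ in $K$ and $B=K/M$. The smooth function $A:X\times B\to\liea$ is determined by $k^{-1}y\in N\exp(A(yK,kM))K$.

\subsection{The Helgason transform and the $\hc$-function}
Let $L^2_c(X)$ denote the compactly supported functions in $L^2(X)$. The Helgason transform of $f\in L^2_c(X)$ is
\[
 \hat f(\lambda,b)=\int_X f(x)\,e^{(-\I\lambda+\rho)(A(x,b))}\,dx .
\]
Since the integral is over a compact set, $\hat f$ is continuous on $\liea^*_\cz\times B$ and entire in $\lambda$. Define
\begin{gather*}
 q_\alpha(s)=\frac{\Gamma\bigl(\frac12(s+\frac{m_\alpha}2+1)\bigr)\,
 \Gamma\bigl(\frac12(s+\frac{m_\alpha}2+m_{2\alpha})\bigr)}{\Gamma(s)},\\
 p(\lambda)=\prod_{\alpha\in\Sigma_0^+}q_\alpha(\I\lambda_\alpha)\,q_\alpha(-\I\lambda_\alpha).
\end{gather*}
The Gindikin--Karpelevi\v c formula \cite[Ch.~IV, Thm.~6.14]{HelGGA} says that on $\liea^*$ the Plancherel density $|\hc(\lambda)|^{-2}$ is a positive constant times $p(\lambda)$. The Plancherel theorem \cite[Ch.~III, Thm.~1.5]{HelGASS} then says that, for suitably normalized Lebesgue measure $d\lambda$ and invariant measure $db$, the map $f\mapsto\hat f$ extends to an isometry
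\begin{equation}\label{planch}
 L^2(X)\longrightarrow L^2\bigl(\liea^*\times B,\;p(\lambda)\,d\lambda\,db\bigr).
\end{equation}

\subsection{The resolvent of the Laplacian}
Let $\Delta\ge0$ be the selfadjoint Laplacian and $P=\Delta-|\rho|^2$. For real $\lambda$, the exponential in the definition of $\hat f$ is an eigenfunction of the differential operator $P$ with eigenvalue $|\lambda|^2$. This follows from \cite[Ch.~II, Prop.~3.8]{HelGGA}, applied to each irreducible factor. Hence $\widehat{Pu}=|\lambda|^2\hat u$ on the core $C_0^\infty(X)$, and so on the whole domain of $P$. In particular $P\geq 0$.

Scalar products in $L^2(X)$ are antilinear in the first argument. For $f,g\in L^2_c(X)$ and $w\in\cz\setminus[0,\infty)$, the isometry \eqref{planch} gives
\begin{equation}\label{res}
 R(w):=\langle f,(P-w)^{-1}g\rangle=\int_{\liea^*}\frac{V(\lambda)\,p(\lambda)}{|\lambda|^2-w}\,d\lambda ,
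\end{equation}
where $V(\lambda)=\int_B\hat{\bar f}(-\lambda,b)\,\hat g(\lambda,b)\,db$. The function $V$ is entire, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
 \int_{\liea^*}|V(\lambda)|\,p(\lambda)\,d\lambda\le\|f\|\,\|g\| .
\end{equation}

\section{Analytic continuation of the resolvent kernel}

Put $r_*=\min_{\alpha\in\Sigma_0^+}|\alpha|\,j_\alpha\in(0,\infty]$, where
\[
 j_\alpha=\begin{cases}
 m_\alpha/2&\text{if $m_\alpha$ is odd},\\
 m_\alpha/2+m_{2\alpha}&\text{if $m_\alpha$ is even and $m_{2\alpha}$ is odd},\\
 \infty&\text{if both are even}.
 \end{cases}
\]
This is the constant called $L$ in the introduction of \cite{HPP2}. If $r_*=\infty$, the half lines below that involve $r_*$ are understood to be empty.

The constant $r$ of \cite{Str} is defined by the same minimum, but with $m_\alpha/2+1$ in place of $j_\alpha$ whenever $m_\alpha$ is even. Thus $r\le r_*$, and the following statements contain Theorems 3.1--3.3 of \cite{Str}. In each of them $f,g\in L^2_c(X)$ are arbitrary and $R$ is the matrix element \eqref{res}.

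\begin{theorem}\label{th1}
Let $X$ have odd rank. Then $F(z)=R(z^2)$ extends holomorphically from the half plane $\Im z<0$ to $\cz\setminus\I[r_*,\infty)$. If the rank is one, $F$ extends meromorphically to $\cz$, and its poles lie in $\I[r_*,\infty)$.
\end{theorem}

In terms of the spectral parameter $|\rho|^2+w$, this domain is the double cover of $\cz$ branched at $|\rho|^2$, slit along $(-\infty,|\rho|^2-r_*^2]$ on the unphysical sheet.

\begin{theorem}\label{th2}
Let $X$ have even rank. Then $F(z)=R(e^{2z})$ extends holomorphically from the strip $-\pi<\Im z<0$ to
\[
 \mathcal U=\cz\setminus\bigcup_{k\in\zz,\;k\ne-1}\Bigl(\I\pi\bigl(k+\tfrac12\bigr)+[\log r_*,\infty)\Bigr).
\]
\end{theorem}

Here the domain is the logarithmic cover of $\cz\setminus\{|\rho|^2\}$, with the same slit on every unphysical sheet. For a special class of groups there are no slits.

\begin{theorem}\label{th3}
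Suppose that all Cartan subalgebras of the Lie algebra of $G$ are conjugate. Then the function $F$ of Theorem \ref{th1} or Theorem \ref{th2}, according to the parity of the rank, extends to an entire function.
\end{theorem}

\section{Proof of the main results}

Let $D=\cz\setminus(-\infty,-r_*^2]$. Put $\epsilon=\frac12$ if $n$ is odd and $\epsilon=0$ if $n$ is even. We first write $R$ as an integral over the spectrum.

\begin{pro}\label{density}
There is a holomorphic function $\phi$ on $D$ such that $\int_0^\infty|\phi(t)|\,t^{-\epsilon}dt\le\|f\|\,\|g\|$ and
\[
 R(w)=\int_0^\infty\frac{\phi(t)}{t-w}\,\frac{dt}{t^\epsilon},\qquad w\in\cz\setminus[0,\infty).
\]
Moreover $\phi(0)=0$, and if $n=1$ then $\phi$ is meromorphic on $\cz$.
\end{pro}

\begin{proof}
The two factors in the numerator of $q_\alpha$ have simple poles along
\[
 -(\tfrac{m_\alpha}2+1)-2\nz_0\qquad\text{and}\qquad-(\tfrac{m_\alpha}2+m_{2\alpha})-2\nz_0 .
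\]
If $m_\alpha$ is even, these points are zeros of $1/\Gamma$. In that case only a point of both progressions can be a pole of $q_\alpha$, and such points exist only for odd $m_{2\alpha}$. So in every case the poles of $q_\alpha$ lie in $(-\infty,-j_\alpha]$. Also $q_\alpha(0)=0$.

Let $S$ be the unit sphere of $\liea^*$. For $\omega\in S$ the number $\omega_\alpha$ is real and $|\omega_\alpha|\le1/|\alpha|$. Therefore $\pm\I x\omega_\alpha$ can be a pole of $q_\alpha$ only if $x\in\I\rz$ and $|x|\ge r_*$, that is, only if $x^2\notin D$. It follows that
\[
 \Psi(x)=\int_S V(x\omega)\,p(x\omega)\,d\omega
\]
is holomorphic on $\{x:\,x^2\in D\}$. It vanishes at $0$, and the substitution $\omega\mapsto-\omega$ shows that it is even. For $n=1$ it is a sum of two terms, each meromorphic on $\cz$.

Since $\Psi$ is even and $\frac n2-1+\epsilon$ is a nonnegative integer,
\[
 \phi(t)=\tfrac12\,t^{\frac n2-1+\epsilon}\,\Psi(\sqrt t\,)
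\]
is holomorphic on $D$, vanishes at $0$, and is meromorphic on $\cz$ if $n=1$. Normalize $d\omega$ by $d\lambda=x^{n-1}dx\,d\omega$. The substitution $\lambda=\sqrt t\,\omega$ turns \eqref{res} and \eqref{cs} into the asserted formula and bound.
\end{proof}

The subtraction now gives \eqref{main}. In \eqref{ell} we use the principal branches.

\begin{pro}\label{subtract}
The function
\[
 h(w)=\int_0^\infty\frac{(t+1)\phi(t)-(w+1)\phi(w)}{t-w}\;\frac{dt}{(t+1)\,t^{\epsilon}}
\]
is holomorphic on $D$, and $R=h+\phi\,\ell$ on $D\setminus[0,\infty)$.
\end{pro}

\begin{proof}
The first fraction is the difference quotient of a holomorphic function on $D$. It is therefore continuous on $D\times D$ and holomorphic in $w$, also at $w=t$. Let $w$ range over a compact set $Q\subset D$ and put $T=1+2\max_Q|w|$. For $t\le T$ the integrand is bounded by $Ct^{-\epsilon}$. For $t\ge T$ we have $|t-w|\ge(t+1)/2$, so it is bounded by $(|\phi(t)|+Ct^{-2})\,t^{-\epsilon}$. These bounds are integrable, so $h$ is holomorphic on $D$.

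For $w\in D\setminus[0,\infty)$ the two terms of the numerator can be integrated separately, which gives
\[
 R(w)-h(w)=\phi(w)\int_0^\infty\Bigl(\frac1{t-w}-\frac1{t+1}\Bigr)\frac{dt}{t^\epsilon}.
\]
At $w=-a$ with $a>0$, the last integral equals $-\log a$ if $\epsilon=0$, and $\pi a^{-1/2}-\pi$ if $\epsilon=\frac12$. It is holomorphic on $\cz\setminus[0,\infty)$, so it equals $\ell(w)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}]
Let $n$ be odd. For $\Im z<0$ we have $(-z^2)^{1/2}=\I z$. If in addition $z^2\in D$, Proposition \ref{subtract} reads
\begin{equation}\label{odd}
 F(z)=h(z^2)-\pi\phi(z^2)+\frac{\pi\,\phi(z^2)}{\I z}.
\end{equation}
As $\phi(0)=0$, the right side is holomorphic on $\{z:\,z^2\in D\}$. The union of this set with the lower half plane is $\cz\setminus\I[r_*,\infty)$, so \eqref{odd} is the required extension. It satisfies
\begin{equation}\label{jump}
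 F(z)=F(-z)+\frac{2\pi\,\phi(z^2)}{\I z},\qquad z^2\in D.
\end{equation}
For $n=1$ the right side of \eqref{jump} is meromorphic on the whole upper half plane. This proves Theorem \ref{th1}.

Let $n$ be even. For $-\pi<\Im z<0$ we have $\log(-e^{2z})=2z+\I\pi$. If in addition $e^{2z}\in D$, Proposition \ref{subtract} reads
\begin{equation}\label{even}
 F(z)=h(e^{2z})-(2z+\I\pi)\,\phi(e^{2z}).
\end{equation}
The right side is holomorphic on $\{z:\,e^{2z}\in D\}$, which is the complement of the half lines $\I\pi(k+\frac12)+[\log r_*,\infty)$, $k\in\zz$. The half line with $k=-1$ lies in the strip, where $F$ is already holomorphic. This proves Theorem \ref{th2}.

Finally, the hypothesis of Theorem \ref{th3} is equivalent to all multiplicities being even \cite[Ch.~IX, Thm.~6.1]{HelDS}. Then $r_*=\infty$ and $D=\cz$, so \eqref{odd} and \eqref{even} define entire functions.
\end{proof}

\section{Concluding Remarks}

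The same formulas continue the resolvent kernel itself. Let $f,g$ be supported in a fixed compact set. Then $V$, and hence $\phi$, is locally bounded by a multiple of $\|f\|\,\|g\|$. By Cauchy's estimates, the constants $C$ in the proof of Proposition \ref{subtract} are controlled by the supremum of $|\phi|$ on a compact subset of $D$. So $h$ obeys a bound of the same kind. Both $\phi$ and $h$ are sesquilinear in $(f,g)$. It follows that, for every $\chi\in C_0^\infty(X)$, the operator $\chi(P-w)^{-1}\chi$ extends holomorphically to the above surfaces with values in the bounded operators on $L^2(X)$. Its kernel therefore extends holomorphically with values in $\mathcal D'(X\times X)$. In rank one the poles come from the scalar factor $p$, so \eqref{jump} gives the meromorphic extension in this sense as well.

One also sees that the branching really occurs. If $f=g\ne0$, then $R(-1)>0$, so $\phi$ is not identically zero. In odd rank the two sheets then differ by \eqref{jump}. In even rank \eqref{even} gives
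\[
 F(z+\I\pi k)-F(z)=-2\pi\I k\,\phi(e^{2z}),\qquad k\in\zz,\quad e^{2z}\in D,
\]
so no two sheets carry the same function.

\end{document}
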